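\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\epsilon}
\newcommand{\grad}{\nabla}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\brak}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short proof of the wave-damping decomposition\\
for linearized Vlasov-Poisson in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
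\maketitle

\begin{abstract}
  We consider the Vlasov-Poisson equation on $\R^3_x\times\R^3_v$,
  linearized at a Maxwellian. Bedrossian, Masmoudi and Mouhot showed
  that its electric field is the sum of a weakly damped
  Klein-Gordon-type wave, of size $t^{-3/2}$, and a Landau-damped
  field, of size $t^{-4}$. We give a short, self-contained proof. It
  uses the reciprocal of the dispersion function, in terms of which the
  dispersion relation is the Bohm-Gross polynomial plus an error that
  is $\cO(\abs{k}^2)$ on a whole half-plane. The long-wave resolvent
  estimate then reduces to one inequality on one vertical line. The
  arXiv statement of the theorem needs corrections, in three Sobolev
  indices for the data and in the normalization of one error term. We
  prove the corrected statement, with all the original decay rates and
  weights, and show by examples that the corrections cannot be avoided.
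\end{abstract}

\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}

\subsection{The problem at hand}

Small disturbances $h(t,x,v)$ of an infinite Maxwellian electron plasma
over a fixed ion background obey the linearized Vlasov-Poisson equations
\begin{equation}\label{eq:VP}
  \left\{
  \begin{array}{l}
    \partial_t h+v\cdot\grad_x h+E\cdot\grad_v f^0=0,
    \qquad f^0(v)=(2\pi)^{-3/2}e^{-\abs{v}^2/2},\\[2mm]
    \displaystyle E=-\grad_x(-\Delta_x)^{-1}\rho,
    \qquad \rho=\int_{\R^3}h\,dv,\\[3mm]
    h(0,x,v)=h_{in}(x,v),\qquad (x,v)\in\R^3\times\R^3.
  \end{array}
  \right.
\end{equation}
The units are such that the background density, the plasma frequency
$\omega_p$ and the thermal speed $\sqrt{T/m_e}$ equal one.

Each nonzero spatial Fourier mode of $E$ decays in time, as Landau
discovered \cite{Landau}. On the torus, or with a screened interaction,
the density behaves like that of free transport \cite{MV,BMMscreened}.
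For \eqref{eq:VP} the decay degenerates at long waves \cite{GS1,GS2},
which oscillate almost undamped at the Bohm-Gross frequency
$\sqrt{1+3\abs{k}^2}$ \cite{BG}. Bedrossian, Masmoudi and Mouhot
\cite{BMM} separated the two behaviors. Independently, Han-Kwan, Nguyen
and Rousset \cite{HKNR} obtained a decomposition of the same kind for a
class of analytic equilibria. Ionescu, Pausader, Wang and Widmayer
\cite{IPWW} sharpened the description of the Green function and included
slowly decaying equilibria. Nguyen \cite{Nguyen} removed the analyticity
assumption, and Li, Nguyen and Xue \cite{LNX} recently proved pointwise
bounds for compactly supported equilibria.

The main difficulty is to invert a Laplace transform $F/(1+F)$ uniformly
as $k\to0$, where $F(z,k)=\abs{k}^{-2}K(z/\abs{k})$ for a fixed function
$K$. The long-wave expansion $F=z^{-2}-3\abs{k}^2z^{-4}+\cdots$ says
nothing when $\abs{z}\lesssim\abs{k}$. For this reason \cite{BMM} and
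\cite{HKNR} divide the frequencies into several regions and bound $1+F$
from below in each. In addition, \cite{BMM} and \cite{IPWW} continue $F$
into sectors of the stable half-plane and use bent contours.

In this work we expand $1/F$ instead. The function $K$ has no zeros in a
half-plane $\Re\zeta\ge-\delta$, and there
$1/K(\zeta)=\zeta^2+3+M(\zeta)$ with
$\abs{M(\zeta)}\lesssim\brak{\zeta}^{-2}$. Hence
\begin{equation}\label{eq:key}
  \frac{F}{1+F}
  =\frac{1}{z^2+1+3\abs{k}^2+\abs{k}^2M(z/\abs{k})},
  \qquad \Re z\ge-\delta\abs{k}.
\end{equation}
This is the resolvent of a Klein-Gordon equation with a small memory
term, and nothing special happens at $z=0$. On the line
$\Re z=-\delta\abs{k}$, the polynomial in the denominator has modulus at
least $\delta\abs{k}$ and the memory term is $\cO(\abs{k}^2)$. This one
comparison both counts the poles and bounds the remainder.

Three further devices shorten the rest of the proof. Rotating the time
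integral that defines $F$ shows at once that the poles are smooth at
$k=0$. The mean value theorem gives the sign and the flatness of the
damping rate. Finally, one dispersive estimate for amplitudes singular
at $k=0$ covers all the oscillating terms, with no need for Morse's
lemma or $L^p$ multiplier theorems. Only textbook analysis is used.

The following ingredients are not new. The Laplace transform approach and
the stability of the Maxwellian go back to \cite{Landau,Penrose}. The
reduction to a function of $z/\abs{k}$ is classical and is central in
\cite{IPWW}. From \cite{BMM} we take the subtraction of a rational
function with vanishing contour integral, and the integration by parts in
time of Lemma~\ref{lem:ibp}. The implicit function theorem is used for
the poles in both \cite{BMM} and \cite{HKNR}. Lemma~\ref{lem:disp} is a
variant of a known stationary phase argument, see e.g.\ \cite{ABZ}.
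Expanding $1/K$ is the first step of a continued fraction, in the spirit
of memory functions \cite{Mori} and Landau-fluid closures \cite{HP} in
physics. We are not aware of an earlier use of \eqref{eq:key} to prove
decay estimates.

\subsection{Main results}

The norms below are defined in Subsection~\ref{sec:notation}.

\begin{theorem}\label{thm:main}
  There is $\nu_0>0$ with the following property. Let $h_{in}\in L^1$
  satisfy $\iint h_{in}\,dx\,dv=0$. Then the field in \eqref{eq:VP}
  splits as $E=E_{KG}+E_{LD}$, with $\widehat{E}_{KG}$ supported in
  $\abs{k}<\nu_0$, and the following statements hold for all $t\ge0$.
  \begin{itemize}
  \item \textbf{Landau damping.} For all $s\ge0$ and $\sigma\in\N$,
    \begin{align}
      |\widehat{E}_{LD}(t,k)|
      &\lesssim\frac{\abs{k}}{1+\abs{k}^2}\brak{k,kt}^{-s}
        \norm{h_{in}}_{W^{s,1}_0},\label{eq:LDpt}\\
      \norm{\brak{\grad_x,t\grad_x}^\sigma E_{LD}(t)}_{L^2}
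      &\lesssim\brak{t}^{-5/2}
        \norm{h_{in}}_{W^{\sigma+5/2+0,1}_0},\label{eq:LD2}\\
      \norm{\brak{\grad_x,t\grad_x}^\sigma E_{LD}(t)}_{L^\infty}
      &\lesssim\brak{t}^{-4}
        \norm{h_{in}}_{W^{\sigma+4+0,1}_0}.\label{eq:LDinf}
    \end{align}
  \item \textbf{Dispersion.} If $h_{in}\in W^{0,1}_4$, then
    $E_{KG}=E_{KG}^{(1)}+E_{KG}^{(2)}$ where, for $2\le p\le\infty$,
    \begin{align}
      \|E_{KG}^{(1)}(t)\|_{L^2}
      &\lesssim\norm{h_{in}}_{W^{0,1}_4},\label{eq:KG1a}\\
      \|E_{KG}^{(1)}(t)\|_{L^p}
      &\lesssim\brak{t}^{-3(\frac12-\frac1p)}
        \norm{\brak{x}h_{in}}_{W^{0,1}_4},\label{eq:KG1b}\\
      \|\grad_xE_{KG}^{(1)}(t)\|_{L^\infty}
      &\lesssim\brak{t}^{-3/2}\norm{h_{in}}_{W^{0,1}_4},\label{eq:KG1c}\\
      \|E_{KG}^{(2)}(t)\|_{L^p}
      +\|(-\Delta_x)^{-1}E_{KG}^{(2)}(t)\|_{L^p}
      &\lesssim\brak{t}^{-3(\frac12-\frac1p)}
        \norm{h_{in}}_{W^{3/2,1}_5},\label{eq:KG2a}\\
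      \|E_{KG}^{(2)}(t)\|_{L^2}
      &\lesssim\norm{h_{in}}_{W^{1/2+0,1}_5}.\label{eq:KG2b}
    \end{align}
  \item \textbf{Klein-Gordon structure.} There are smooth, bounded, real
    functions $\lambda,\Omega$ on $B(0,\nu_0)$, independent of the data,
    such that for $0<\abs{k}<\nu_0$,
    \begin{equation}\label{eq:form}
    \begin{split}
      \widehat{E}_{KG}^{(1)}(t,k)
      &=e^{-\lambda t}\Big[\widehat{E}_{in}(k)\cos(\Omega t)
        -\frac{ik}{\abs{k}^2}
         \big(k\cdot\grad_\eta\widehat{h_{in}}(k,0)\big)
         \frac{\sin(\Omega t)}{\Omega}\Big]\\
      &\quad-\frac{ik}{\abs{k}^2}\sum_\pm c_\pm(k)
         e^{-\lambda t\pm i\Omega t},
      \qquad\abs{c_\pm(k)}\lesssim\abs{k}^2\norm{h_{in}}_{W^{0,1}_4}.
    \end{split}
    \end{equation}
    Moreover $\lambda(k)>0$ for $k\ne0$, and as $k\to0$,
    \[
      \lambda(k)=\cO(\abs{k}^\infty),\qquad
      \Omega(k)^2=1+3\abs{k}^2+\cO(\abs{k}^4).
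    \]
  \end{itemize}
\end{theorem}

\begin{remark}\label{rem:corrections}
  This is \cite[Theorem 1]{BMM}, with the same decay rates and weights,
  except for the following changes. (We refer throughout to the arXiv
  version of \cite{BMM}.)
  \begin{enumerate}
  \item[(i)] The indices in \eqref{eq:LD2} and \eqref{eq:LDinf} are
    printed there as $\sigma+\frac32+0$ and $\sigma+3+0$.
  \item[(ii)] The index in \eqref{eq:KG2b} is printed there as $0$,
    although the supporting \cite[Lemma 3.4]{BMM} has $\frac32$.
  \item[(iii)] The $\cO(\abs{k}^2)$ error in \eqref{eq:form} is printed
    there without the factor $ik/\abs{k}^2$.
  \end{enumerate}
  We do not prove these printed versions, because they are false for
  every choice of decomposition. This is shown in
  Proposition~\ref{prop:sharp}, which also shows that our three indices
  are optimal up to the $+0$. Every other estimate of
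  \cite[Theorem 1]{BMM} is contained in Theorem~\ref{thm:main}. The sign
  of the sine term comes from our convention
  $\widehat E=-ik\abs{k}^{-2}\hat\rho$.
\end{remark}

\begin{remark}
  One may instead keep the printed indices $\sigma+\frac32+\eps$ and
  $\sigma+3+\eps$, where $0<\eps<1$. Inserting
  $\brak{k,kt}\ge\abs{k}\brak{t}$ in \eqref{eq:LDpt} then gives the rates
  $\brak{t}^{-3/2-\eps}$ and $\brak{t}^{-3-\eps}$. These are also optimal,
  by Proposition~\ref{prop:sharp}.
\end{remark}

\begin{remark}
  The choice of units loses no generality. In physical units the
  dispersion relation reads
  $\Omega^2=\omega_p^2+\frac{3T}{m_e}\abs{k}^2+\cO(\abs{k}^4)$. Rescaling
  turns $\brak{\grad_{x,v}}$ into $\brak{c_1\grad_x,c_2\grad_v}$. This
  operator enters the proof only through Lemma~\ref{lem:free}, which
  holds in the same way for any $c_1,c_2>0$.
\end{remark}

\subsection{Notation}\label{sec:notation}

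We write $r=\abs{k}$, $\brak{a}=(1+\abs{a}^2)^{1/2}$ and
$\brak{a,b}=(1+\abs{a}^2+\abs{b}^2)^{1/2}$. The Fourier transform is
$\widehat h(k,\eta)=\iint e^{-ik\cdot x-i\eta\cdot v}h\,dx\,dv$, and
similarly in $x$ alone. The Laplace transform of $u$ is
$\int_0^\infty e^{-zt}u(t)\,dt$, and
$u_1*u_2(t)=\int_0^tu_1(t-\tau)u_2(\tau)\,d\tau$. As in \cite{BMM},
\[
  \norm{h}_{W^{s,1}_m}
  =\norm{\brak{v}^m\brak{\grad_{x,v}}^sh}_{L^1_{x,v}}.
\]
Up to constants these norms increase with $s$, since Bessel kernels have
finite moments of all orders. An index $s+0$ stands for $s+\eps$ with any
$\eps>0$. Implicit constants may depend on the indices, but not on $t$,
$k$, $v$ or the data. To any density $\rho_\bullet$ we associate the field
$\widehat E_\bullet=-ikr^{-2}\hat\rho_\bullet$, and $E_{in}=E(0)$.

\section{Decomposition of the electric field}

\subsection{Volterra equation}

Let $k\ne0$ and $S(t,k)=\widehat{h_{in}}(k,kt)$. Duhamel's formula along
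free transport, integrated in $v$, gives
\[
  \hat\rho+N*\hat\rho=S,\qquad N(t,k)=te^{-r^2t^2/2}.
\]
Since $0\le N\le t$, the series $G=N-N*N+N*N*N-\cdots$ converges, with
$\abs{G}\le\sinh t$, and
\begin{equation}\label{eq:rho}
  \hat\rho=S-G*S.
\end{equation}
For $\Re z>1$ the Laplace transform of $G$ is $F/(1+F)$, where
\begin{equation}\label{eq:F}
  F(z,k)=\int_0^\infty te^{-r^2t^2/2-zt}\,dt=\frac{K(z/r)}{r^2},
  \qquad K(\zeta)=\int_0^\infty ue^{-u^2/2-\zeta u}\,du.
\end{equation}
The function $K$ is entire, and $K(\bar\zeta)=\overline{K(\zeta)}$.

\subsection{The reciprocal of the dispersion function}

\begin{lemma}[Expansion of $1/K$]\label{lem:K}
  We have $\abs{K(\zeta)}\lesssim\brak{\zeta}^{-2}$ for $\Re\zeta\ge-1$,
  and
  \begin{align}
    &\Im K(iy)=-\sqrt{\pi/2}\;ye^{-y^2/2}&&\text{for }y\in\R,
    \label{eq:ImK}\\
    &K(\zeta)\notin(-\infty,0]&&\text{for }\Re\zeta\ge0.
    \label{eq:Penrose}
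  \end{align}
  There is $\delta\in(0,1)$ such that $M(\zeta):=1/K(\zeta)-\zeta^2-3$ is
  holomorphic near the half-plane $\Re\zeta\ge-\delta$ and satisfies
  $\abs{M(\zeta)}\lesssim\brak{\zeta}^{-2}$ on it. In particular
  \eqref{eq:key} holds.
\end{lemma}

\begin{proof}
  Since $ue^{-u^2/2}=u-\frac12u^3+\cO(u^5)$, six integrations by parts
  give
  \begin{equation}\label{eq:Kexp}
    K(\zeta)=\zeta^{-2}-3\zeta^{-4}+\cO(\abs{\zeta}^{-6}),
    \qquad\Re\zeta\ge-1.
  \end{equation}
  This implies the first claim. Formula \eqref{eq:ImK} is the Gaussian
  integral
  \[
    \int_0^\infty ue^{-u^2/2}\sin(yu)\,du=\sqrt{\pi/2}\;ye^{-y^2/2}.
  \]
  Taking the Laplace transform of this identity in $y$, we find
  \[
    K(\zeta)=\sqrt{2/\pi}\int_0^\infty
    \frac{u^2e^{-u^2/2}}{\zeta^2+u^2}\,du,\qquad\Re\zeta>0.
  \]
  By this formula and \eqref{eq:ImK}, $\Im K(\zeta)\ne0$ for all nonreal
  $\zeta$ with $\Re\zeta\ge0$. For real $\zeta$, \eqref{eq:F} gives
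  $K(\zeta)>0$. This proves \eqref{eq:Penrose}.

  By \eqref{eq:Kexp}, $K$ has finitely many zeros in $\Re\zeta\ge-1$. By
  \eqref{eq:Penrose} they all lie in $\Re\zeta<-\delta$ for some
  $\delta\in(0,1)$. Inverting \eqref{eq:Kexp} gives the bound on $M$.
  Finally, $F/(1+F)=(1+r^2/K(z/r))^{-1}$, which is \eqref{eq:key}.
\end{proof}

\subsection{The branches of poles}

\begin{lemma}[Langmuir poles]\label{lem:poles}
  Let $\nu_0\le\frac12$ be small enough. There are smooth radial functions
  $z_\pm=-\lambda\pm i\Omega$ and $a_\pm$ on $\{r\le\nu_0\}$ such that,
  for $k\ne0$, $F/(1+F)$ has simple poles at $z_\pm$ with residues $a_\pm$,
  and $0<\lambda<\delta r$. Moreover,
  \begin{gather}
    z_\pm=\pm i+\cO(r^2),\qquad a_\pm=\pm\frac1{2i}+\cO(r^2),
    \label{eq:za}\\
    \Omega^2=1+3r^2+\cO(r^4),\qquad
    \lambda=\sqrt{\pi/8}\;r^{-3}e^{-\frac1{2r^2}-\frac32}
    \big(1+\cO(r^2)\big),\label{eq:BG}\\
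    \Omega\ge1,\qquad\abs{\grad\Omega}\le\tfrac12,\qquad
    \grad^2\Omega\ge\mathrm{Id}.\label{eq:convex}
  \end{gather}
\end{lemma}

\begin{remark}
  The formula for $\lambda$ is due to Landau \cite{Landau}. Rigorous
  damping rates were obtained earlier in \cite{IPWW,Nguyen}.
\end{remark}

\begin{proof}
  For $k\ne0$, Cauchy's theorem lets us move the $t$-integral in
  \eqref{eq:F} to the ray $\arg t=-\pi/6$. On this ray $\Re t^2\ge0$, and
  $\Re(zt)\ge\abs{t}/4$ if $\abs{z-i}<\frac14$. The rotated integral is
  therefore smooth in $(z,k)\in B(i,\frac14)\times\R^3$, including at
  $k=0$. It is holomorphic in $z$, radial in $k$, and equal to $z^{-2}$ at
  $k=0$.

  Since $F(i,0)=-1$ and $\partial_zF(i,0)=-2i$, the implicit function
  theorem gives a smooth solution $z_+(k)$ of $F=-1$ with $z_+(0)=i$. It
  is radial by uniqueness, and the residue is $a_+=-1/\partial_zF(z_+,k)$.
  Set $z_-=\overline{z_+}$ and $a_-=\overline{a_+}$. These functions are
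  smooth and even, which gives \eqref{eq:za}.

  In particular $\lambda=\cO(r^2)$, so $\abs{\lambda}<\delta r$ for small
  $r>0$, and \eqref{eq:key} yields
  \[
    z_+^2+1+3r^2=-r^2M(z_+/r)=\cO(r^4).
  \]
  The real part of this identity is the expansion of $\Omega^2$. Thus
  $\Omega(0)=1$, $\grad\Omega(0)=0$ and $\grad^2\Omega(0)=3\,\mathrm{Id}$,
  and \eqref{eq:convex} follows for small $\nu_0$.

  Finally, $\Im F(z_+,k)=0$. By \eqref{eq:ImK} and the mean value theorem
  on the horizontal segment from $z_+$ to $i\Omega$, there is a point
  $z_*$ of this segment with
  \[
    -\sqrt{\pi/2}\;\Omega r^{-3}e^{-\Omega^2/(2r^2)}
    =\Im F(i\Omega,k)=\lambda\Im\partial_zF(z_*,k)
    =\lambda\big(-2+\cO(r^2)\big).
  \]
  This gives the formula for $\lambda$ and its sign.
\end{proof}

\subsection{Extraction of the Klein-Gordon waves}

Let $\chi\in C_c^\infty(B(0,\nu_0))$ be radial, with $0\le\chi\le1$ and
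$\chi=1$ on $B(0,\nu_0/2)$. The next lemma fixes $\nu_0$ and is the main
step of the proof.

\begin{lemma}[Resolvent kernel]\label{lem:G}
  If $\nu_0$ is small enough, there is $c>0$ such that for all $k\ne0$ and
  $t\ge0$,
  \begin{equation}\label{eq:G}
    G(t,k)=\chi\sum_\pm a_\pm e^{z_\pm t}+R(t,k),\qquad
    \abs{R(t,k)}\lesssim\frac{r^3}{1+r^4}\,e^{-crt}.
  \end{equation}
\end{lemma}

\begin{proof}
  We start from $G=\frac1{2\pi i}\int_{\Re z=2}e^{zt}\frac{F}{1+F}\,dz$.
  For fixed $k$, $F=\cO(\abs{z}^{-2})$ in $\Re z\ge-r$, which justifies
  this formula and the shifts of contour below.

  \smallskip\noindent\textbf{Low frequencies: $r\le\nu_0$.}
  Put $\omega=\sqrt{1+3r^2}$, $P=z^2+\omega^2$ and $D=P+r^2M(z/r)$, so that
  $F/(1+F)=1/D$. On the line $z=-\delta r+iy$, $y\in\R$,
  \begin{equation}\label{eq:line}
    \abs{P}=\abs{z-i\omega}\abs{z+i\omega}
    \ge\delta\sqrt{r^2+(\abs{y}-\omega)^2}\ge\delta r,\qquad
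    \abs{D-P}\lesssim\frac{r^4}{r^2+y^2}\le r^2.
  \end{equation}
  For small $\nu_0$ we thus have $\abs{D-P}\le\frac12\abs{P}$ on this line.
  The same holds on large semicircles to its right, since $M$ is bounded.
  By Rouch\'e's theorem $D$ has exactly two zeros in $\Re z>-\delta r$, and
  by Lemma~\ref{lem:poles} they are $z_\pm$. The integral of $e^{zt}/P$
  over the line vanishes, as one sees by closing the contour to the left.
  Hence, by the residue theorem and \eqref{eq:line},
  \begin{align*}
    \Big|G-\sum_\pm a_\pm e^{z_\pm t}\Big|
    &=\frac1{2\pi}\Big|\int_{\Re z=-\delta r}e^{zt}
      \Big(\frac1D-\frac1P\Big)dz\Big|\\
    &\lesssim e^{-\delta rt}\int_\R
      \frac{r^4\,dy}{(r^2+y^2)\big(r^2+(\abs{y}-\omega)^2\big)}
      \lesssim r^3e^{-\delta rt}.
  \end{align*}
  For the last step, note that at each $y$ one of the two factors in the
  denominator is at least $\frac14$, and that the reciprocal of either
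  factor has integral $\cO(1/r)$.

  \smallskip\noindent\textbf{High frequencies: $r\ge\nu_0/2$.}
  For $\theta\in[0,4\nu_0^{-2}]$, the function $1+\theta K(\zeta)$ does not
  vanish in $\Re\zeta\ge0$, by \eqref{eq:Penrose}. It tends to $1$,
  uniformly in $\theta$, as $\zeta\to\infty$ in $\Re\zeta\ge-1$. By
  compactness there is $c\in(0,\delta]$ such that
  $\abs{1+\theta K}\gtrsim1$ in $\Re\zeta\ge-c$. Taking $\theta=r^{-2}$
  and shifting the contour to $\Re z=-cr$, we get
  \[
    \abs{G}\lesssim e^{-crt}\int_\R\frac{dy}{r^2+y^2}
    \lesssim r^{-1}e^{-crt}.
  \]
  Since $R=\chi\,(G-\sum_\pm a_\pm e^{z_\pm t})+(1-\chi)G$, the lemma
  follows.
\end{proof}

For $0\le j\le4$ we introduce multipliers in $C_c^\infty(B(0,\nu_0))$,
whose expansions follow from \eqref{eq:za}:
\begin{equation}\label{eq:A}
  A_j^\pm(k):=-\chi\,a_\pm z_\pm^{-j-1}=\tfrac12(\pm i)^{-j}+\cO(r^2).
\end{equation}

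\begin{definition}\label{def:dec}
  The fields in Theorem~\ref{thm:main} are those of the densities
  \begin{align*}
    \hat\rho_{LD}&=(1-A_0^+-A_0^-)S-R*S,
    &\hat\rho_{KG}&=\sum_\pm\big(A_0^\pm S-\chi a_\pm\,e^{z_\pm t}*S\big),\\
    \hat\rho_{KG}^{(1)}
    &=\sum_\pm\sum_{j=0}^4e^{z_\pm t}A_j^\pm\,\partial_t^jS(0,k),
    &\hat\rho_{KG}^{(2)}&=\hat\rho_{KG}-\hat\rho_{KG}^{(1)}.
  \end{align*}
\end{definition}

By \eqref{eq:rho} and \eqref{eq:G}, $E=E_{KG}+E_{LD}$. Since
\begin{equation}\label{eq:moments}
  \partial_t^jS(0,k)=(k\cdot\grad_\eta)^j\widehat{h_{in}}(k,0)
  =\iint(-ik\cdot v)^je^{-ik\cdot x}h_{in}\,dx\,dv,
\end{equation}
the expansion \eqref{eq:A} gives \eqref{eq:form}, with
\[
  c_\pm=\Big(A_0^\pm-\frac12\Big)S(0,k)
  +\Big(A_1^\pm\mp\frac1{2i\Omega}\Big)\partial_tS(0,k)
  +\sum_{j=2}^4A_j^\pm\partial_t^jS(0,k).
\]
Together with Lemma~\ref{lem:poles}, this proves the third part of
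Theorem~\ref{thm:main}.

\begin{lemma}[The forced wave]\label{lem:ibp}
  If $h_{in}\in W^{0,1}_5$, then $\rho_{KG}^{(2)}=\rho_B+\rho_I$, where
  \[
    \hat\rho_B=-\sum_{j=1}^4(A_j^++A_j^-)\,\partial_t^jS,\qquad
    \hat\rho_I=\sum_\pm A_4^\pm\,e^{z_\pm t}*\partial_t^5S.
  \]
\end{lemma}

\begin{proof}
  Apply $e^{zt}*u=z^{-1}\big(e^{zt}u(0)-u+e^{zt}*u'\big)$ five times to get
  \[
    -\chi a_\pm\,e^{z_\pm t}*S
    =\sum_{j=0}^4A_j^\pm\big(e^{z_\pm t}\partial_t^jS(0,k)
      -\partial_t^jS(t,k)\big)+A_4^\pm\,e^{z_\pm t}*\partial_t^5S,
  \]
  and insert this in Definition~\ref{def:dec}.
\end{proof}

\section{Electric field estimates}

\subsection{Landau damping estimates}

\begin{lemma}[Free transport]\label{lem:free}
  Let $s\ge0$, $h_{in}\in W^{s,1}_j$ and $g=\brak{\grad_{x,v}}^sh_{in}$.
  Then
  \begin{equation}\label{eq:Srep}
    \partial_t^jS(t,k)=\iint b_j(t,k,v)\,e^{-ik\cdot(x+tv)}g(x,v)\,dx\,dv,
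  \end{equation}
  where, for all $\alpha$ and $\ell$,
  \begin{equation}\label{eq:b}
    |\partial_k^\alpha\partial_t^\ell b_j|
    \lesssim\brak{v}^jr^{j+\ell-\abs{\alpha}}\brak{k,kt}^{-s-\ell}.
  \end{equation}
  In particular
  $|\partial_t^jS|\lesssim r^j\brak{k,kt}^{-s}\norm{h_{in}}_{W^{s,1}_j}$.
\end{lemma}

\begin{proof}
  Let $q=\brak{k,kt}^2=1+r^2(1+t^2)$. Then $S=q^{-s/2}\,\widehat g(k,kt)$,
  so \eqref{eq:Srep} holds with $b_j=(\partial_t-ik\cdot v)^jq^{-s/2}$. By
  inspection,
  $|\partial_k^\alpha\partial_t^\ell q|\lesssim
  r^{\ell-\abs{\alpha}}q^{1-\ell/2}$. The chain and product rules then give
  \eqref{eq:b}.
\end{proof}

\begin{proof}[\textbf{Proof of \eqref{eq:LDpt}--\eqref{eq:LDinf}}]
  By \eqref{eq:A}, $|1-A_0^+-A_0^-|\lesssim r^2/(1+r^2)$. Since
  $\brak{k,kt}\lesssim\brak{k,k\tau}\brak{r(t-\tau)}$, we also have
  \[
    \int_0^tre^{-cr(t-\tau)}\brak{k,k\tau}^{-s}\,d\tau
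    \lesssim\brak{k,kt}^{-s}.
  \]
  Lemmas~\ref{lem:G} and \ref{lem:free} now give
  $\abs{\hat\rho_{LD}}\lesssim\frac{r^2}{1+r^2}\brak{k,kt}^{-s}
  \norm{h_{in}}_{W^{s,1}_0}$, which is \eqref{eq:LDpt}. The substitution
  $y=\brak{t}k$ shows that
  \[
    \big\|r\brak{k,kt}^{\sigma-s}\big\|_{L^2_k}\lesssim\brak{t}^{-5/2}
    \quad\text{if }s>\sigma+\tfrac52,\qquad
    \big\|r\brak{k,kt}^{\sigma-s}\big\|_{L^1_k}\lesssim\brak{t}^{-4}
    \quad\text{if }s>\sigma+4.
  \]
  This gives \eqref{eq:LD2} and \eqref{eq:LDinf}.
\end{proof}

Since $A_1^++A_1^-=\cO(r^2)$, Lemma~\ref{lem:free} also gives, for every
$s\ge0$,
\begin{equation}\label{eq:EB}
  |\widehat E_B(t,k)|\lesssim\mathbf 1_{r<\nu_0}\,r\brak{k,kt}^{-s}
  \norm{h_{in}}_{W^{s,1}_4}.
\end{equation}

\begin{remark}
  In \cite[Definition 2.1]{BMM} the boundary term $E_B$ is counted in
  $E_{LD}$. We estimate $E_B$ and $E_I$ separately, so by \eqref{eq:EB} the
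  theorem holds for that grouping too, with four velocity weights in
  \eqref{eq:LDpt}--\eqref{eq:LDinf}. Our grouping keeps these three
  estimates free of weights.
\end{remark}

\subsection{Dispersive estimates}

For $b\in C^\infty(\R^3\setminus\{0\})$ vanishing outside the support of
$\chi$, set
\[
  [b]=\max_{\abs{\alpha}\le4}\ \sup_{k\ne0}\
  r^{\abs{\alpha}}\abs{\partial^\alpha b(k)}.
\]

\begin{lemma}[Dispersion with a singular amplitude]\label{lem:disp}
  Let $\widehat U=e^{z_\pm t-ik\cdot x_0}\,b$, where $t\ge0$ and
  $x_0\in\R^3$. Then, uniformly in $x_0$,
  \[
    \norm{U}_{L^2}\lesssim[b],\qquad
    \norm{U}_{L^\infty}\lesssim\brak{t}^{-3/2}[b].
  \]
\end{lemma}

\begin{proof}
  By translation and conjugation it suffices to treat $x_0=0$ and $z_+$.
  Since $\lambda\ge0$, only the $L^\infty$ bound for $t\ge1$ needs proof.
  Setting $k=y/\sqrt t$,
  \[
    (2\pi)^3U(x)=t^{-3/2}\int_{\abs{y}<\nu_0\sqrt t}e^{\psi(y)}\,
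    b(y/\sqrt t)\,dy,\qquad
    \psi(y)=\frac{ix\cdot y}{\sqrt t}+tz_+(y/\sqrt t).
  \]
  Here $\Re\psi\le0$ and $\grad^2\Im\psi\ge\mathrm{Id}$. Each derivative of
  $\psi$ of order at least two is bounded uniformly in $t$ and $x$.

  Remove from the amplitude a smooth piece supported in $\abs{y}\le2$,
  which contributes $\cO([b])$ to the integral. What is left is an
  amplitude $\beta$ supported in $\abs{y}\ge1$, with
  $\norm{\beta}_{C^4}\lesssim[b]$. The operator
  \[
    \mathcal T=\brak{\grad\psi}^{-2}
    \big(1+\overline{\grad\psi}\cdot\grad\big)
  \]
  satisfies $\mathcal Te^\psi=e^\psi$. Its coefficients, and each of their
  derivatives, are $\cO(\brak{\grad\psi}^{-1})$. Four integrations by parts
  therefore give
  \[
    \Big|\int e^\psi\beta\,dy\Big|
    \lesssim[b]\int_{\abs{y}<\nu_0\sqrt t}\brak{\grad\Im\psi}^{-4}\,dy
    \le[b]\int_{\R^3}\brak{\xi}^{-4}\,d\xi.
  \]
  The last step uses that, by convexity, $y\mapsto\xi=\grad\Im\psi(y)$ is
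  injective on the ball and has Jacobian at least one.
\end{proof}

By H\"older's inequality it suffices to prove \eqref{eq:KG1b} and
\eqref{eq:KG2a} for $p=2$ and $p=\infty$.

\begin{proof}[\textbf{Proof of \eqref{eq:KG1a}--\eqref{eq:KG1c}}]
  By \eqref{eq:moments},
  \[
    \widehat E_{KG}^{(1)}=\sum_\pm\sum_{j=0}^4\iint
    e^{z_\pm t-ik\cdot x}\,m_j^\pm\,h_{in}\,dx\,dv,\qquad
    m_j^\pm=-\frac{ik}{r^2}A_j^\pm\,(-ik\cdot v)^j.
  \]
  Since $r^{-1}\in L^2(B(0,\nu_0))$, this gives \eqref{eq:KG1a}. Since
  $[k\otimes m_j^\pm]\lesssim\brak{v}^4$, Lemma~\ref{lem:disp} and
  Minkowski's inequality give \eqref{eq:KG1c}. In the same way the terms
  with $j\ge1$ satisfy \eqref{eq:KG1b}, because
  $[m_j^\pm]\lesssim\brak{v}^4$ for them. For $j=0$, neutrality allows us
  to replace $e^{-ik\cdot x}$ by
  \[
    e^{-ik\cdot x}-1=\int_0^1(-ik\cdot x)\,e^{-ik\cdot\theta x}\,d\theta.
  \]
  As $[(k\cdot x)m_0^\pm]\lesssim\abs{x}$, Lemma~\ref{lem:disp} applies
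  again and completes the proof of \eqref{eq:KG1b}.
\end{proof}

\begin{proof}[\textbf{Proof of \eqref{eq:KG2a}}]
  Take $s=\frac32$ and $n\in\{0,1\}$, and recall that
  $\brak{k,kt}\ge r\brak{t}$. By \eqref{eq:EB},
  \[
    r^{-2n}|\widehat E_B|\lesssim\mathbf 1_{r<\nu_0}
    \min\big(r^{-1},\,r^{-5/2}\brak{t}^{-3/2}\big)
    \norm{h_{in}}_{W^{3/2,1}_4}.
  \]
  The first bound is in $L^2_k$ and the second is in $L^1_k$, which settles
  $E_B$. By \eqref{eq:Srep},
  \begin{equation}\label{eq:EI}
    r^{-2n}\widehat E_I=\sum_\pm\iint\!\int_0^t
    e^{z_\pm(t-\tau)-ik\cdot(x+\tau v)}
    \Big(\frac{-ik}{r^{2+2n}}A_4^\pm\,b_5(\tau,k,v)\Big)
    g(x,v)\,d\tau\,dx\,dv.
  \end{equation}
  By \eqref{eq:b}, the amplitude in parentheses satisfies
  \[
    [\,\cdot\,]\lesssim\brak{v}^5\sup_{r\le1}r^{4-2n}\brak{k,k\tau}^{-3/2}
    \le\brak{v}^5\brak{\tau}^{-3/2}.
  \]
  We conclude with Lemma~\ref{lem:disp} and the inequality
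  $\int_0^t\brak{t-\tau}^{-\gamma}\brak{\tau}^{-3/2}\,d\tau
  \lesssim\brak{t}^{-\gamma}$ for $\gamma=0$ and $\gamma=\frac32$.
\end{proof}

The case $p=2$ of \eqref{eq:KG2a} is the $L^2$ bound of
\cite[Lemma 3.4]{BMM}. The last step only lowers its index to the optimal
value.

\begin{proof}[\textbf{Proof of \eqref{eq:KG2b}}]
  We may assume $\frac12<s<1$. The term $E_B$ is covered by \eqref{eq:EB}.
  For $E_I$ we use \eqref{eq:EI} with $n=0$, and put
  $\mu=\abs{\Omega\pm k\cdot v}\le\abs{z_\pm+ik\cdot v}$. By \eqref{eq:b},
  $\abs{b_5}+\tau\abs{\partial_\tau b_5}\lesssim\brak{v}^5r^4\tau^{-s}$ for
  $r\le1$. Estimating directly where $\tau<1/\mu$, and integrating by parts
  where $\tau>1/\mu$, we get
  \[
    \Big|\int_0^te^{z_\pm(t-\tau)-i\tau k\cdot v}\,b_5\,d\tau\Big|
    \lesssim\brak{v}^5r^4\mu^{s-1}.
  \]
  By Minkowski's inequality it remains to bound
  $\int_{r<\nu_0}\mu^{2s-2}\,dk$ uniformly in $v$. We use
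  \eqref{eq:convex}. If $\abs{v}\le1$, then $\mu\ge\frac12$. If
  $\abs{v}>1$, the derivative of $\Omega\pm k\cdot v$ in the direction
  $\pm v/\abs{v}$ is at least $\frac12$. We then integrate first in that
  direction and use $2s-2>-1$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Optimality of the dependence on the data}

This section justifies Remark~\ref{rem:corrections} and is not used above.
The second example is the classical wake of plasma waves behind a fast
charge \cite{PB}.

\begin{proposition}\label{prop:sharp}
  Suppose that to each real, neutral Schwartz datum is assigned some
  decomposition $E=E_{LD}+E_{KG}^{(1)}+E_{KG}^{(2)}$, with
  $\widehat E=\widehat E_{LD}$ outside a fixed ball $B(0,\nu)$.
  \begin{enumerate}
  \item[(i)] If
    $\norm{\brak{\grad_x,t\grad_x}^\sigma E_{LD}(t)}_{L^p}
    \lesssim\brak{t}^{-\gamma}\norm{h_{in}}_{W^{s,1}_m}$ for some
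    $p\in[1,\infty]$ and $s,m\ge0$, then $s\ge\sigma+\gamma$.
  \item[(ii)] If \eqref{eq:LD2} and \eqref{eq:KG1b} hold, and
    $\|E_{KG}^{(2)}(t)\|_{L^2}\lesssim\norm{h_{in}}_{W^{s,1}_5}$, then
    $s\ge\frac12$.
  \item[(iii)] If \eqref{eq:LDinf} and \eqref{eq:KG2a} hold, then for some
    datum the difference between $\widehat E_{KG}^{(1)}$ and the first line
    of the right side of \eqref{eq:form} is not $\cO(r^2)$ uniformly in $t$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  For (i) and (ii) we use cold beams. Given a Schwartz function $\phi$ of
  mean zero, $V\ge0$ and $0<\eps\le1$, let
  \[
    h_{in}=\phi(x)\,\eps^{-3}f^0\Big(\frac{v+Ve_1}{\eps}\Big),
    \qquad\text{so that}\qquad
    S=\hat\phi(k)\,e^{iVk_1t-\eps^2r^2t^2/2}.
  \]
  Then $\norm{h_{in}}_{W^{s,1}_m}\lesssim_\phi\brak{V}^m\eps^{-s}$. This is
  immediate for even integers $s$, and follows for all $s\ge0$ by
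  Littlewood-Paley interpolation.

  \smallskip\noindent\textbf{(i)}
  Take $V=0$ and $L=\max(\nu,2)$. Let $\hat\phi\ge0$ be smooth, radial,
  nonzero and supported in $L\le r\le2L$. Then $E_{LD}=E$. On this annulus
  $\norm{N}_{L^1_t}=r^{-2}\le\frac14$, so $\norm{G}_{L^1_t}\le\frac13$. At
  time $t=1/(2L\eps)$, \eqref{eq:rho} gives
  $\hat\rho\ge(e^{-1/2}-\frac13)\hat\phi\ge\frac14\hat\phi$. Testing against
  $\grad\phi$,
  \[
    t^\sigma\lesssim\int\brak{k,kt}^\sigma\hat\rho\,\hat\phi\,dk
    \lesssim\norm{\brak{\grad_x,t\grad_x}^\sigma E(t)}_{L^p}
    \lesssim t^{s-\gamma}.
  \]
  Now let $\eps\to0$.

  \smallskip\noindent\textbf{(ii)}
  Suppose that $s<\frac12$. We may assume $s>0$. Take
  $\hat\phi=r^2e^{-r^2}$ and $t=1/\eps=V^n$, with $n\ge1$ fixed and
  $V\to\infty$. The three assumed bounds, with the index $\frac52+s$ in
  \eqref{eq:LD2}, give $\norm{E(t)}_{L^2}\lesssim V^5t^s$. For a lower
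  bound consider
  \[
    \Sigma=\big\{k:\ r\le3/V,\ \abs{Vk_1-\Omega(k)}\le1/t\big\}.
  \]
  If $\abs{(k_2,k_3)}\le1/V$, then as $k_1$ runs over $[0,2/V]$ the function
  $Vk_1-\Omega$ sweeps out $[-\frac12,\frac12]$ with slope at most $2V$.
  Hence $\abs{\Sigma}\gtrsim V^{-3}t^{-1}$. On $\Sigma$ we have
  $r\approx1/V$ and $\chi=1$, and $\lambda t\le1$ by \eqref{eq:BG}. There
  \[
    \abs{e^{z_\pm t}*S}
    =\hat\phi\,\Big|\int_0^te^{i(Vk_1\mp\Omega)\tau}w(\tau)\,d\tau\Big|,
    \qquad w(\tau)=e^{-\lambda(t-\tau)-\eps^2r^2\tau^2/2},
  \]
  where $e^{-2}\le w\le1$ and $w$ has total variation at most $2$. For the
  upper sign the phase stays in $[-1,1]$, so the integral has modulus
  $\gtrsim t$. For the lower sign it is $\cO(1)$, by one integration by
  parts. Also $\abs{S}+\abs{R*S}\lesssim\hat\phi$. Thus \eqref{eq:rho} and
  \eqref{eq:G} give $|\widehat E|\gtrsim t\hat\phi/r\gtrsim t/V$ on
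  $\Sigma$, and so
  \[
    t^{1/2}V^{-5/2}\lesssim\norm{E(t)}_{L^2}\lesssim V^5t^s.
  \]
  This is impossible if $n(\frac12-s)>\frac{15}2$.

  \smallskip\noindent\textbf{(iii)}
  Take $\widehat{h_{in}}=\abs{\eta}^2e^{-\abs{k}^2-\abs{\eta}^2}$. Then
  $S(0,k)=\partial_tS(0,k)=0$, so the first line of the right side of
  \eqref{eq:form} vanishes, while $\partial_t^2S(0,k)=2r^2e^{-r^2}$. We
  first compute $\rho$ using Definition~\ref{def:dec}.
  Lemma~\ref{lem:free} with $s=2$ gives $\hat\rho_I=\cO(r^4)$. Combining
  this with \eqref{eq:A}, and with \eqref{eq:LDpt} and \eqref{eq:EB} for
  $s=1$, we obtain
  \[
    \hat\rho(t,k)=-2r^2e^{-\lambda t}\cos(\Omega t)+\cO(r^3+r/t),
    \qquad r<\nu_0.
  \]
  As $t\to\infty$ in $2\pi\N$, it follows that
  $t\hat\rho(t,y/\sqrt t)\to-2\abs{y}^2\cos(\frac32\abs{y}^2)$ uniformly on
  $0<\abs{y}\le1$, and the limit is negative there. Fix a nonzero
  $\varphi\ge0$ in $C_c^\infty(B(0,1))$ and set
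  \[
    \Phi_t(U)=\int\varphi(\sqrt t\,k)\;ik\cdot\widehat U(k)\,dk.
  \]
  Then $\abs{\Phi_t(E(t))}\gtrsim t^{-5/2}$ for large $t\in2\pi\N$. On the
  other hand, by scaling,
  \[
    \abs{\Phi_t(U)}\lesssim\min\Big(t^{-1/2}\norm{U}_{L^\infty},\
    t^{-3/2}\norm{\Delta^{-1}U}_{L^\infty},\
    t^{-3}\sup_{r\le t^{-1/2}}r^{-2}|\widehat U|\Big).
  \]
  Suppose that the assigned decomposition had
  $\widehat E_{KG}^{(1)}=\cO(r^2)$. Applying these three bounds to its parts
  $E_{LD}$, $E_{KG}^{(2)}$ and $E_{KG}^{(1)}$ respectively would give
  $\Phi_t(E(t))=\cO(t^{-3})$, a contradiction.
\end{proof}

\phantomsection
\end{document}
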